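\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{exem}{Example}
\newtheorem{rema}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of rigidity for Lagrangian submanifolds foliated by spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anciaux, Castro and Romon proved that a non-planar Hamiltonian stationary
Lagrangian submanifold of $\R^{2n}$, $n\ge3$, foliated by round
$(n-1)$-spheres is $SO(n)$-invariant. We give a short proof, which examines
the equation at the complex points of a leaf where the volume element
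vanishes. It needs neither the second fundamental form nor the Levi-Civita
connection, and it also covers the special Lagrangian and self-similar cases.
\end{abstract}

\section*{Introduction}

An $n$-dimensional submanifold of $\R^{2n}\simeq\C^n$ is \emph{Lagrangian} if
the complex structure $J$ exchanges its tangent and normal spaces. Its
\emph{Lagrangian angle} $\beta$ is locally defined by
$e^{i\beta}=\det_\C(e_1,\dots,e_n)$, for an orthonormal tangent frame $(e_j)$,
and gives the mean curvature vector through $n\vec H=J\nabla\beta$
(\emph{cf} \cite{HL}). The submanifold is \emph{special Lagrangian} when
$\beta$ is constant. It is \emph{Hamiltonian stationary}, that is, critical for
volume under Hamiltonian deformations, when (\emph{cf} \cite{Oh})
$$\Delta\beta=0 .$$

Anciaux, Castro and Romon \cite{ACR} call \emph{$\sigma$-submanifolds} the
Lagrangian submanifolds foliated by round $(n-1)$-spheres, $n\ge3$. They
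parametrize them, and their principal result (Theorem 3 of \cite{ACR}) is that
the Hamiltonian stationary ones are \emph{centered}: apart from pieces of
planes, they have concentric leaves and are $SO(n)$-invariant. They reach the
same conclusion for the self-similar equation by a separate argument. The
minimal case is due to Castro and Urbano \cite{CU}, and surfaces were later
studied by Anciaux and Romon \cite{AR}.

The proof in \cite{ACR}, which is the only one we know of, computes the second
fundamental form and the connection, expands a multiple of $\Delta\beta$ as a
polynomial of degree five on each leaf, and extracts its leading coefficient.
A lemma on real zeros of polynomials then disposes of an additional case in
dimension three.

We keep the parametrization and the formula for $\beta$ of \cite{ACR}, both
reproved below. We also keep the classical idea of turning a curvature equation
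into a polynomial identity on each leaf (see \cite{Ja,Lo}). What changes is
that this identity is never expanded. If both the center and the plane of a
leaf move, the volume element is proportional to $\sqrt{1+p^2}$, where $p$ is a
non-constant affine function on the leaf. At the complex points where $p=\pm i$,
the function $\Delta\beta$ has a pole of order at most three. Whenever the
triple pole cancels identically, a double pole remains, so $\beta$ cannot be
harmonic.

Lower order terms play no role in this argument. We therefore treat, with no
additional work, the equation
\begin{equation}\label{weighted}
\dv(e^f\nabla\beta)=0,\qquad f\text{ a real polynomial on }\R^{2n}.
\end{equation}
The Hamiltonian stationary case is $f=0$. Weighted versions of it are studied
in \cite{KK}.

Section 1 gives the parametrization (Theorem \ref{param}), and Section 2
expresses (\ref{weighted}) in it. The rigidity theorem (Theorem \ref{main}) is
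proved in Section 3. Section 4 deduces the self-similar case, and Section 5
records the differential system for centered solutions. No result of
\cite{ACR} is assumed.

\section{Parametrization of $\sigma$-submanifolds}

All submanifolds are smooth, immersed and connected, $n\ge3$, and
$\ip{\cdot}{\cdot}$ is the real scalar product. A $\sigma$-submanifold is
covered by immersions
$$\ell:I\times\Sp\to\C^n,\qquad \ell(s,x)=r(s)M(s)x+V(s),$$
where $I$ is an open interval, $r>0$, and $M(s)$ is a complex $n\times n$
matrix mapping $\R^n$ isometrically into $\C^n$. A dot denotes $d/ds$. We
follow the reduction of \cite{ACR}, shortened by means of the symmetry
$x\mapsto-x$.

Since $n\ge3$, any two vectors of $\R^n$ are tangent to $\Sp$ at a common
point. The leaves being isotropic, $M\R^n$ is Lagrangian, so $M\in U(n)$.
Replace $M$ by $MR$, where $R(s)\in SO(n)$ solves
$\dot R=-\re(M^{-1}\dot M)R$. The leaves are unchanged, and now
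$M^{-1}\dot M=iB$ with $B$ real. Put $b=\im(M^{-1}\dot V)$. The Lagrangian
condition says that $\im(M^{-1}\partial_s\ell)$ is orthogonal to $T_x\Sp$,
that is,
$$rBx+b\in\R x\qquad\text{for all }x\in\Sp .$$
Comparing $x$ with $-x$, we see that $b$ and $Bx$ both lie in $\R x$ for every
$x$. Hence $b=0$ and $B=\dot\phi\,\mathrm{Id}$ for some function $\phi(s)$.
Thus $e^{-i\phi}M$ is a constant unitary matrix and $w:=r^{-1}M^{-1}\dot V$ is
real. This proves Theorem 1 of \cite{ACR}, where $rw$ is called $W$:

\begin{theo}\label{param}
Up to a unitary transformation, a $\sigma$-submanifold is locally
parametrized by
$$\ell(s,x)=\gamma(s)x+V(s),\qquad \dot V=\gamma w,$$
where $\gamma=re^{i\phi}:I\to\C\setminus\{0\}$ and $w:I\to\R^n$.
\end{theo}

\begin{exem}
When $w=0$, the leaves share their center $V$ and the submanifold is
\emph{centered}. It is invariant under $SO(n)\subset U(n)$ acting about $V$.
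These are complex extensors in the sense of Chen \cite{Ch}.
\end{exem}

\begin{exem}
When $\phi$ is constant, the image is an open subset of the Lagrangian plane
$V(s_0)+e^{i\phi}\R^n$, and we call it \emph{planar}. In \cite{ACR} this case
is counted as centered, although the given leaves need not be concentric.
\end{exem}

\section{The Lagrangian angle and its Laplacian}

\subsection{The angle}

We write $\nabla_S$, $\dv_S$, $\Delta_S$ for the operators of the unit sphere,
acting in the variable $x$. Operators without subscript refer to the induced
metric. Set
$$p=\frac{\dot r}{r}+\ip wx,\qquad \rho=|p+i\dot\phi|,\qquad
D=\partial_s-\nabla_Sp .$$
Then $\nabla_Sp=w-\ip wx x$ and $\Delta_Sp=-(n-1)\ip wx$. Since
$\partial_s\ell=\dot\gamma x+\gamma w$, we have
$$\ell_*D=\gamma\,(p+i\dot\phi)\,x,\qquad
\ell_*v=\gamma v\quad\text{for }v\in T_x\Sp .$$
So the vector field $D$ is orthogonal to the leaves. Its length is $r\rho$,
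which is positive because $\ell$ is an immersion. Taking the determinant of
these vectors, with a suitable orientation, gives
\begin{equation}\label{angle}
\rho\,e^{i\beta}=e^{in\phi}(p+i\dot\phi).
\end{equation}

\subsection{The equation}

As $ds(D)=1$, the induced volume element is $r^n\rho\,ds\,dx$, where $dx$ is
that of $\Sp$. Moreover
$\nabla\beta=r^{-2}\big(\rho^{-2}(D\beta)D+\nabla_S\beta\big)$. Hence
(\ref{weighted}) means that the field
$$e^fr^{n-2}\Big(\frac{D\beta}{\rho}\,D+\rho\,\nabla_S\beta\Big)$$
is divergence free for $ds\,dx$; here $f$ stands for $f\circ\ell$. The
divergence of $D$ for this measure is $-\Delta_Sp$. Dividing by $e^fr^{n-2}$,
we get
\begin{equation}\label{eq}
(D+m)\Big(\frac{D\beta}{\rho}\Big)+\dv_S(\rho\nabla_S\beta)
+\ip{\nabla_Sf}{\rho\nabla_S\beta}=0,
\end{equation}
where $m=(n-2)\dot r/r+Df-\Delta_Sp$.

Let $\cP$ be the ring of functions on $I\times\Sp$ given by polynomials in $x$
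whose coefficients are smooth in $s$. It is stable under $\partial_s$ and under
differentiation along the polynomial field $\nabla_Sp$, hence under $D$. It
contains $p$, $f$ and $m$. This is all we shall need to know about $f$ and $m$
in the next section.

\section{Rigidity of Hamiltonian stationary $\sigma$-submanifolds}

\begin{theo}\label{main}
A Hamiltonian stationary $\sigma$-submanifold is centered or planar. The same
is true of any $\sigma$-submanifold satisfying (\ref{weighted}).
\end{theo}

We fix a parametrization as in Theorem \ref{param} and assume (\ref{eq}). The
first lemma is the heart of the proof. The second only shows that a planar
piece cannot be joined to a non-planar one.

\begin{lemm}\label{poles}
The product $\dot\phi\,w$ vanishes on $I$.
\end{lemm}

\begin{proof}
Suppose not. Shrink $I$ so that neither $\dot\phi$ nor $w$ has a zero, and take
$\phi$ as the parameter $s$, which merely rescales $w$. By (\ref{angle}),
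$$\rho^2=1+p^2,\qquad d\rho=\frac{p\,dp}{\rho},\qquad
d\beta=n\,ds-\frac{dp}{\rho^2}.$$
Thus (\ref{eq}) becomes
\begin{equation}\label{key}
(D+m)\Big(\frac n\rho-\frac{Dp}{\rho^3}\Big)
+\frac{p\,|\nabla_Sp|^2}{\rho^3}=\frac h\rho ,
\end{equation}
with $h=\Delta_Sp+\ip{\nabla_Sf}{\nabla_Sp}\in\cP$.

Fix $s$ and a unit vector $e\perp w$, and consider the great circle
$x(t)=(\cos t)\,w/|w|+(\sin t)\,e$. Elements of $\cP$ restrict to
trigonometric polynomials in $t$, so identities between them persist for
complex $t$. On this circle,
$$p=\dot r/r+|w|\cos t,\qquad |\nabla_Sp|^2=|w|^2\sin^2t .$$
Each of the equations $p=i$ and $p=-i$ prescribes a non-real value of $\cos t$,
and so has two solutions modulo $2\pi$, at which $\sin t\ne0$. Therefore:
\begin{quote}
$(*)$\quad $\rho^2=1+p^2$ has four distinct complex zeros modulo $2\pi$, and
$p\,|\nabla_Sp|^2$ vanishes at none of them.
\end{quote}

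\noindent\textbf{Step 1:} \emph{the triple pole forces $Dp=\rho^2$.}
Multiply (\ref{key}) by $\rho^5$. Every term then lies in $\rho^2\cP$, except
the one in which $D$ falls on $\rho^{-3}$. Hence
$$3p\,(Dp)^2\in\rho^2\cP,$$
and $Dp$ vanishes at the four zeros in $(*)$. So does $Dp-\rho^2$. On the other
hand,
$$Dp-\rho^2=\partial_sp-|w|^2+\ip wx^2-1-p^2$$
is affine in $x$, because the quadratic terms cancel. On the circle it is a
trigonometric polynomial of degree at most one. If it were non-zero, it would
have at most two complex zeros modulo $2\pi$. So it vanishes on the circle. As
$s$ and $e$ are arbitrary, $Dp=\rho^2$ on $I\times\Sp$.

\medskip
\noindent\textbf{Step 2:} \emph{a double pole remains.}
By Step 1, the first term of (\ref{key}) equals
$(n-1)(D+m)(1/\rho)=(n-1)(m-p)/\rho$. Multiplying (\ref{key}) by $\rho^3$ now
gives
$$p\,|\nabla_Sp|^2\in\rho^2\cP,$$
which contradicts $(*)$.
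\end{proof}

\begin{lemm}\label{glue}
If $\phi$ is constant on a non-empty open interval $I_0\subset I$, it is
constant on $I$.
\end{lemm}

\begin{proof}
By Lemma \ref{poles}, on each leaf the nowhere vanishing function $p+i\dot\phi$
is constant or real. So $\beta$ depends on $s$ alone, by (\ref{angle}). For any
fixed $x$, (\ref{eq}) is then the linear equation
$\ddot\beta+(m-D\rho/\rho)\dot\beta=0$. On $I_0$ we have
$e^{i\beta}=\pm e^{in\phi}$, so $\dot\beta$ vanishes there, and hence on all
of $I$.

By (\ref{angle}) again, $e^{-i\beta}\gamma^n(p+i\dot\phi)$ is real. So is its
mean over $\Sp$, namely $e^{-i\beta}\gamma^{n-1}\dot\gamma$. Thus
\begin{equation}\label{integral}
\im(e^{-i\beta}\gamma^n)=r^n\sin(n\phi-\beta)
\end{equation}
is constant. It vanishes on $I_0$, so $n\phi-\beta\in\pi\mathbb Z$ throughout
$I$, and $\phi$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
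By Lemma \ref{glue}, either $\phi$ is constant or $\dot\phi\neq0$ on a dense
subset of $I$. In the first case $\ell$ is planar. In the second, $w=0$ by
Lemma \ref{poles}, and $\ell$ is centered. The leaves all span the same plane
in the first case, and do so over no open subinterval in the second.
Overlapping parametrizations therefore fall in the same case, with the same
plane or the same center, and connectedness completes the proof.
\end{proof}

\begin{rema}
The assumption $n\ge3$ was used only in Section 1. For $n=2$, the argument
recovers the rigidity of the Hamiltonian stationary surfaces called type~I in
\cite{AR}.
\end{rema}

\section{Application to self-similar submanifolds}

Let $X$ be the position vector, $\lambda\in\R$ and $T\in\C^n$. The equation
\begin{equation}\label{soliton}
\vec H+\lambda X^\perp=T^\perp
\end{equation}
describes self-shrinkers and self-expanders when $T=0\ne\lambda$, and
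translators when $\lambda=0\neq T$. The next statement contains Theorem 2 of
\cite{ACR}.

\begin{theo}
A non-planar $\sigma$-submanifold satisfying (\ref{soliton}) is centered, and
its center $V$ satisfies $\lambda V=T$. In particular, all translators are
planar, and the non-planar self-shrinkers and self-expanders are the
equivariant ones, centered at the origin, studied in \cite{An}.
\end{theo}

\begin{proof}
We first check the well-known fact that (\ref{soliton}) implies
(\ref{weighted}) (\emph{cf} \cite{DX} for shrinkers). The polynomial
$f=n\ip TX-n\lambda|X|^2/2$ has Euclidean gradient $Y=n(T-\lambda X)$, and
(\ref{soliton}) says that $Y=\nabla f+J\nabla\beta$. The field
$JY=J\nabla f-\nabla\beta$ is the restriction of a Killing field of $\C^n$, so
its tangential divergence is zero. As $J\nabla f$ is normal, this reads
$$0=-\ip{n\vec H}{J\nabla f}-\Delta\beta
=-\ip{\nabla\beta}{\nabla f}-\Delta\beta ,$$
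which is (\ref{weighted}).

By Theorem \ref{main}, $V$ is constant, so $\beta$ depends on $s$ alone. Given
$v\in\R^n$, choose $x\in\Sp$ orthogonal to it. Then
$$0=d\beta(v)=\ip{Y}{i\gamma v}=n\ip{T-\lambda V}{i\gamma v}.$$
Hence $T-\lambda V\in e^{i\phi(s)}\R^n$ for every $s$. Since $\phi$ is not
constant, $T=\lambda V$.
\end{proof}

\section{The centered solutions}

Take $w=0$ and $f=0$. Parametrize $\gamma$ by arclength and write
$\dot\gamma=e^{i(\phi+\alpha)}$. Then $p+i\dot\phi=e^{i\alpha}/r$, so
$\rho=1/r$ and $\beta=n\phi+\alpha$. Equation (\ref{eq}) says exactly that
$r^{n-1}\dot\beta$ is a constant $C$. Together with Theorem \ref{main}, this
gives:

\begin{coro}
The non-planar Hamiltonian stationary $\sigma$-submanifolds are locally
congruent to the immersions $(s,x)\mapsto r(s)e^{i\phi(s)}x$, where
$$\dot r=\cos\alpha,\qquad
\dot\alpha=\frac{C}{r^{n-1}}-\frac{n\sin\alpha}{r},\qquad
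\dot\phi=\frac{\sin\alpha}{r}.$$
Conversely, all these immersions are Hamiltonian stationary.
\end{coro}

The special Lagrangian case is $C=0$. Then (\ref{integral}) is constant, and
its non-zero values define the Lagrangian catenoids of \cite{HL,CU}. For
$C\ne0$ we have arrived at the system whose phase portrait is described in
Section 5 of \cite{ACR}; we do not repeat that description.

\end{document}
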